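# Template matching by M-estimation: a short proof of the rates and limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias-Castro and Zheng found the rate of convergence and the limit law of the M-estimator of the shift of a Lipschitz, Hölder or discontinuous template. We give a short, self-contained proof. The Lipschitz case reduces to one application of the Cauchy–Schwarz inequality. The other two cases follow from a single inequality for sums of Hölder functions, which also covers jumps because a step lies above a ramp. All bounds hold on the whole line, so no preliminary consistency proof is needed. We use no entropy bounds, no Skorokhod topology and no general theorem on M-estimators.

## 1. The theorem

We observe $Y_i=f(X_i-\theta^*)+Z_i$ for $i=1,\dots,n$. Replacing $f$ by $f(\cdot-\theta^*)$, we take $\theta^*=0$. The template $f$ is bounded, right-continuous and compactly supported. The $X_i$ are i.i.d. with a compactly supported density $\lambda$. The $Z_i$ are i.i.d. with an even density $\phi$, and are independent of the $X_i$. The loss $L$ is of one of two types:

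* $L\ge0$ is even, $L'$ is Lipschitz, and $EL'(Z)^2<\infty$. Put $a=\frac12EL''(Z)$.
* $L(z)=|z|$, and $\phi$ is continuous at $0$. Put $a=\phi(0)$.

Write
$$v=EL'(Z)^2,\qquad g(u)=E[L(Z+u)-L(Z)],\qquad u_\theta(x)=f(x)-f(x-\theta),$$
$$M(\theta)=E\,g(u_\theta(X)),\qquad \Delta(s,t)=E\big(f(X-s)-f(X-t)\big)^2 .$$
As in [1], we assume that
$$\inf_{|\theta|\ge\epsilon}M(\theta)>0\quad\text{for every }\epsilon>0. \tag{1}$$

The criterion $\sum_iL(Y_i-f(X_i-\theta))$ is constant for $|\theta|\ge A$ if $A$ is large. Put $\Theta=[-A,A]$. The minimum need not be attained, so we let $\hat\theta_n$ be any $\Theta$-valued estimator that minimizes the criterion to within $e_n$, where $1\ge e_n\to0$.

**Theorem.**

**(A) Lipschitz templates.** *Let $f$ be Lipschitz, $a>0$ and $\kappa=Ef'(X)^2>0$. Then*
$$\sqrt n\,\hat\theta_n\Rightarrow N\big(0,\ v/(4a^2\kappa)\big).$$

**(B) Hölder templates.** *Let $f$ be $\alpha$-Hölder with $0<\alpha\le1$, and let $a>0$. Suppose that $\sup_{|s|\le\delta}\Delta(0,s)\ge c_0^2\delta^{2\alpha}$ for some $c_0>0$ and all small $\delta$. Then*
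$$\sup_nE\big|n^{1/(2\alpha)}\hat\theta_n\big|^{2\alpha m}<\infty$$
*for $m=1$, and for every $m>1$ with $E|L'(Z)|^{2m}<\infty$.*

*If moreover $\Delta(0,\theta)\sim\kappa\theta^{2\alpha}$ as $\theta\downarrow0$, with $\kappa>0$, then $n^{1/(2\alpha)}\hat\theta_n$ converges in law to the a.s. unique minimizer of*
$$a\kappa|t|^{2\alpha}+\sqrt{v\kappa}\,B(t).$$
*Here $B$ is the continuous centered Gaussian process with $B(0)=0$ and $E(B(s)-B(t))^2=|s-t|^{2\alpha}$.*

**(C) Templates with jumps.** *Let $f$ have a finite set $\mathcal D$ of jumps, of sizes $\delta_d=f(d+)-f(d-)$. Let $f$ be $\alpha$-Hölder on each component of $\mathbb R\setminus\mathcal D$, with $\frac12\le\alpha\le1$. Let $\lambda$ be bounded, and continuous at each $d\in\mathcal D$. Suppose that $\mu=\sum_d\lambda(d)g(\delta_d)>0$ and, if $\alpha=\frac12$, that $a\ge0$. Then*
$$\sup_nE|n\hat\theta_n|<\infty .$$

*Let $W=\sum_dW_d$, where the $W_d$ are independent two-sided compound Poisson processes with rate $\lambda(d)$ and marks distributed as $L(Z+\delta_d)-L(Z)$. Let $\underline t$ and $\overline t$ be the infimum and supremum of the set of minimizers of $W$. If $\alpha>\frac12$, then for every $x$,*
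$$P(\overline t\le x)\le\liminf_nP(n\hat\theta_n\le x)\le\limsup_nP(n\hat\theta_n\le x)\le P(\underline t\le x).$$

This is the main result of [1], where it is spread over five statements. Part (A) is Theorems 3.2 and 3.4 there. The two rates are Theorem 4.5, and the last two limit laws are Theorems 4.11 and 4.13. The sign conditions on $a$, $\kappa$ and $\mu$ are used tacitly in [1]; Section 8 compares the hypotheses. We do not treat the minimax lower bounds of [1] or its extensions to other models.

## 2. Previous work and what is new

The proof in [1] first establishes consistency and then applies empirical process theory. It uses a general normality theorem, a rate theorem, a bracketing maximal inequality and a Donsker theorem for changing classes [2, 5.23, 5.52, 19.35, 19.28]. It also uses a uniqueness lemma of Kim and Pollard [3] and Ferger's argmin theorem in Skorokhod space [4].

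For related jump models, the rate $n$ and the compound Poisson limit were obtained by Koul, Qian and Surgailis [5] and by Ciuperca [6], for convex losses. Argmin theorems for such limits are developed further in [7, 8]. For likelihood estimators there is the method of Ibragimov and Has'minskii [9], which gives fractional Brownian limits at cusps [10] and was recently extended in [11]. I know of no proof of the full theorem other than the one in [1].

The contribution here is the proof, which makes three simplifications.

1. **The bounds are global.** The random part of the rescaled criterion is compared with its drift on the whole line at once. The same estimate gives consistency, the rate and equicontinuity. In case (A) it is just Cauchy–Schwarz.
2. **Jumps reduce to the Hölder case.** Each summand is exactly a Hölder function plus finitely many steps. A step at position $\tau$ is bounded below by a ramp of width proportional to $|\tau|$, and the Hölder constants of these ramps are square-summable. So no maximal inequality for indicators is needed.
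3. **The Poisson limit needs no path topology.** The steps converge in total variation, and a small perturbation of a step function cannot move a minimizer off its lowest level.

The ingredients are classical. The lemma of Section 5 combines symmetrization, Kolmogorov's dyadic argument, and the device of subtracting the drift inside the supremum, as in [12]. The truncation in Section 7 is the one in Kolmogorov's strong law. The uniqueness argument in Section 6 is a version of those in [3, 13].

Beyond elementary analysis, we use the strong law, Lindeberg's theorem, the Poisson limit of the binomial law and Prokhorov's theorem. We also use Khintchine's inequality: $E|\sum\varepsilon_ix_i|^p\le C_p(\sum x_i^2)^{p/2}$ for independent random signs $\varepsilon_i$.

## 3. Notation

Constants $C$ and $c$ are positive and do not depend on $n$. The $\gamma$-Hölder constant of a function $h$ on $\mathbb R$ is $[h]_\gamma$.

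Let $K$ be $1$ plus the Lipschitz constant of $L$ on $[Z-2\|f\|_\infty,\,Z+2\|f\|_\infty]$. Then $K$ is independent of $X$, and $K\le|L'(Z)|+C$, so $EK^2<\infty$. By symmetry, $EL'(Z)=0$. As $u\to0$,
$$E\big(L(Z+u)-L(Z)-uL'(Z)\big)^2=o(u^2),\qquad g(u)=(a+o(1))u^2. \tag{2}$$
The first relation is dominated convergence. So is the second when $L'$ is Lipschitz, since $L''(Z)$ then exists a.s. For the absolute value, use $g(u)=\int_0^{|u|}P(|Z|<x)\,dx$.

Put $b=2,\ 2\alpha,\ 1$ in cases (A), (B), (C) respectively, and let $r_n=n^{1/b}$. Define
$$\ell(\theta)=L(Z+u_\theta(X))-L(Z),\qquad S_n(t)=\sum_{i=1}^n\ell_i(t/r_n),\qquad M_n(t)=ES_n(t)=nM(t/r_n).$$
A subscript $i$ refers to the $i$th observation. The rescaled estimator $\hat t=r_n\hat\theta_n$ satisfies
$$S_n(\hat t\,)\le\inf_{\mathbb R}S_n+e_n\le1 .$$

In each case we shall check that $\liminf_{\theta\to0}M(\theta)/|\theta|^b>0$. By (1) and the boundedness of $\Theta$, this gives $c>0$ such that
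$$M_n(t)\ge2c|t|^b\qquad(t\in r_n\Theta). \tag{3}$$

## 4. Proof of (A)

By (2) and dominated convergence, $M(\theta)\sim a\kappa\theta^2$. Hence (3) holds, and $M_n(t)\to a\kappa t^2$ locally uniformly.

The function $\ell$ is $CK$-Lipschitz, with a.e. derivative
$$\dot\ell(\theta)=f'(X-\theta)\,L'(Z+u_\theta(X)).$$
The variables $X$ and $Z$ are independent and have densities, and translation is continuous in $L^1_{\rm loc}$. So $\dot\ell(\theta)\to\dot\ell(0)$ in probability as $\theta\to0$, and by domination also in $L^2$.

Put $D_n=n^{-1/2}\sum_i\dot\ell_i(0)$, so that $D_n\Rightarrow N(0,v\kappa)$. By Fubini's theorem,
$$S_n(t)-M_n(t)-tD_n=\int_0^t\rho_n(s)\,ds,$$
where $\rho_n(s)$ is $n^{-1/2}$ times the centered sum of the variables $\dot\ell_i(s/\sqrt n)-\dot\ell_i(0)$. Thus $E\rho_n(s)^2$ is uniformly bounded and tends to $0$ for each $s$. Therefore
$$Q_n^2:=\int_{\mathbb R}\frac{\rho_n(s)^2}{1+s^2}\,ds$$
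tends to $0$ in mean. By Cauchy–Schwarz,
$$|S_n(t)-M_n(t)-tD_n|\le Q_n\sqrt{|t|(1+t^2)}\le Q_n(1+t^2)\qquad\text{for all }t\in\mathbb R. \tag{4}$$

Now (3) and (4) give $1\ge2c\hat t^{\,2}-|\hat tD_n|-Q_n(1+\hat t^{\,2})$, so $\hat t=O_P(1)$. With $t^*=-D_n/(2a\kappa)$, a second use of (4) gives
$$e_n\ge S_n(\hat t\,)-S_n(t^*)=a\kappa(\hat t-t^*)^2+o_P(1).$$
Hence $\hat t=t^*+o_P(1)$. ∎

## 5. An inequality for sums of Hölder functions

**Lemma.** *Let $0<\gamma\le1$. Let $h_1,\dots,h_n$ be independent random functions on $\mathbb R$ with $h_i(0)=0$. Put $\sigma^2=\sum_i[h_i]_\gamma^2$, assume $E\sigma<\infty$, and let $G=\sum_i(h_i-Eh_i)$. For $T,c>0$, $b>\gamma$ and $m\ge1$,*
$$E\sup_{-T\le s<t\le T}\frac{|G(s)-G(t)|}{|s-t|^{\gamma/2}}\le C\,E\sigma, \tag{5}$$
$$E\sup_{t\in\mathbb R}\big(|G(t)|-c|t|^b\big)_+^m\le C\,E\sigma^{mb/(b-\gamma)}. \tag{6}$$
*The constant $C$ depends only on $\gamma,T,c,b,m$.*

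*Proof.* Each left side is $E\Phi(G)$ with $\Phi$ convex and even. Take independent copies $h_i'$ and random signs $\varepsilon_i$, and put $R=\sum\varepsilon_ih_i$. By convexity,
$$E\Phi(G)\le E\Phi\Big(\sum(h_i-h_i')\Big)=E\Phi\Big(\sum\varepsilon_i(h_i-h_i')\Big)\le E\Phi(2R).$$

Condition on the $h_i$; we may assume $\sigma>0$. For any scale $\omega>0$, let $\tilde R(t)=R(\omega t)/(\sigma\omega^\gamma)$. Khintchine's inequality gives $E|\tilde R(s)-\tilde R(t)|^p\le C_p|s-t|^{\gamma p}$.

For integers $k,l\ge0$, cut $[-2^k,2^k]$ into $2^{l+1}$ intervals $[s,t]$ of length $2^{k-l}$. Let $Q$ be the supremum, over all $k,l$ and all these intervals, of
$$\frac{|\tilde R(s)-\tilde R(t)|}{2^{kb/2}|s-t|^{\gamma/2}}.$$
Bounding the supremum by a sum, we get, for every $p>2/\gamma$,
$$EQ^p\le C_p\sum_{k,l\ge0}2^{l+1}\,2^{-pl\gamma/2}\,2^{-pk(b-\gamma)/2}<\infty .$$
Every bounded open interval is a union of non-overlapping dyadic intervals, at most two of each length. Since $\tilde R$ is continuous,
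$$|\tilde R(s)-\tilde R(t)|\le CQ\,2^{kb/2}|s-t|^{\gamma/2}\qquad\text{for all }s,t\in[-2^k,2^k].$$
Taking $k=0$ and $\omega=T$ proves (5).

The same bound gives $|\tilde R(t)|\le CQ(1+|t|)^{(b+\gamma)/2}$, and this exponent is less than $b$. Choose $\omega$ so that $\sigma\omega^\gamma=\omega^b$. Then
$$\sup_t\big(2|R(t)|-c|t|^b\big)=\omega^b\sup_t\big(2|\tilde R(t)|-c|t|^b\big)\le C\sigma^{b/(b-\gamma)}(1+Q)^{2b/(b-\gamma)} .$$
All conditional moments of $Q$ are bounded by constants, so (6) follows. ∎

## 6. Proof of (B)

**Drift.** Let $H=[f]_\alpha$. Since $\Delta(s,s+\theta)=\int u_\theta(x)^2\lambda(x+s)\,dx$,
$$|\Delta(s,s+\theta)-\Delta(0,\theta)|\le H^2|\theta|^{2\alpha}\,\|\lambda(\cdot+s)-\lambda\|_1, \tag{7}$$
and the last factor tends to $0$ with $s$.

Fix an integer $N$ with $c_0N^\alpha>H$. Any $s$ with $|s|\le N|\theta|$ is reached from $0$ by at most $N$ steps of length $|\theta|$ and one shorter step. The triangle inequality for $\sqrt\Delta$ and (7) give, as $\theta\to0$,
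$$c_0N^\alpha|\theta|^\alpha\le\sup_{|s|\le N|\theta|}\sqrt{\Delta(0,s)}\le N\sqrt{\Delta(0,\theta)}+(H+o(1))|\theta|^\alpha .$$
So $\liminf_{\theta\to0}\Delta(0,\theta)/|\theta|^{2\alpha}>0$. By (2), $M(\theta)\sim a\Delta(0,\theta)$, and (3) follows.

**Rate.** Apply the lemma to the functions $\ell_i(\cdot/r_n)$, with $\gamma=\alpha$ and $b=2\alpha$. Here $G=S_n-M_n$ and $\sigma^2\le H^2n^{-1}\sum K_i^2$. By (3) and $S_n(\hat t\,)\le1$,
$$c|\hat t\,|^{2\alpha}\le1+\sup_t\big(|G(t)|-c|t|^{2\alpha}\big).$$
So (6) and Jensen's inequality give $E|\hat t\,|^{2\alpha m}\le C\,EK^{2m}$.

**Limit.** Suppose that $\Delta(0,\theta)\sim\kappa\theta^{2\alpha}$ as $\theta\downarrow0$. By (7), locally uniformly in $s$ and $t$,
$$n\Delta(s/r_n,t/r_n)\to\kappa|s-t|^{2\alpha},\qquad M_n(t)\to a\kappa|t|^{2\alpha}. \tag{8}$$
For fixed $t$ we have $|u_{t/r_n}|\le H|t|^\alpha/\sqrt n$. Hence, by (2), $G(t)$ differs from
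$$\sum_iL'(Z_i)\,u_{t/r_n}(X_i)$$
by a centered variable whose variance tends to $0$. The terms of this sum are $O(|L'(Z_i)|/\sqrt n)$, so Lindeberg's theorem applies. By (8), the finite-dimensional laws of $S_n$ converge to those of $V(t)=a\kappa|t|^{2\alpha}+\sqrt{v\kappa}\,B(t)$.

By (5), the Arzelà–Ascoli theorem and the rate, the pairs $(S_n,\hat t\,)$ are tight in $C(\mathbb R)\times\mathbb R$, where $C(\mathbb R)$ carries locally uniform convergence. Let $(V,\tau)$ be a subsequential limit in law. For each rational $q$, the inequality $S_n(\hat t\,)\le S_n(q)+e_n$ passes to the limit. So $\tau$ minimizes $V$ a.s. It remains to show that $V$ has at most one minimizer, for this determines the law of $\tau$.

This is clear if $v=0$. Otherwise let $\Gamma$ be the covariance of $V$, and fix a positive integer $T$ and a rational $q\ne0$. Gaussian regression on $V(q)$ gives $V(t)=V^\perp(t)+\zeta\,\Gamma(t,q)$, where $\zeta$ is a nondegenerate normal variable independent of $V^\perp$. The function
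$$x\mapsto\min_{|t|\le T}\big(V^\perp(t)+x\,\Gamma(t,q)\big)$$
is concave, hence a.s. differentiable at $\zeta$. Every minimizer $t$ of $V$ on $[-T,T]$ gives a supporting line at $\zeta$ of slope $\Gamma(t,q)$, so these slopes coincide.

Thus, a.s., any two global minimizers $s,t$ satisfy $\Gamma(s,q)=\Gamma(t,q)$ for all rational $q$, and so for all real $q$. Taking $q=s$ and $q=t$ gives $v\kappa|s-t|^{2\alpha}=0$. ∎

## 7. Proof of (C)

**Splitting off the jumps.** The function $\ell$ can jump only at the points $\theta=X-d$, which are a.s. nonzero. Put
$$\chi(\tau,t)=\mathbf 1\{0\le\tau<t\}+\mathbf 1\{t\le\tau<0\},$$
$$J_d=\operatorname{sgn}(X-d)\,\big[L(Y-f(d-))-L(Y-f(d+))\big].$$
Define $h$ by
$$\ell(\theta)=h(\theta)+\sum_{d\in\mathcal D}J_d\,\chi(X-d,\theta). \tag{9}$$
Then $h$ is continuous, $h(0)=0$, and $h$ has the same increments as $\ell$ between jumps. Hence $[h]_\alpha\le CK$. A bounded $\alpha$-Hölder function is $\frac12$-Hölder, so likewise $[h]_{1/2}\le CK$.

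Comparing $f(X)$ with the limit of $f$ at $d$ from the side of $X$, we also get
$$|J_d|\le CK,\qquad|J_d-J_d^0|\le CK|X-d|^\alpha, \tag{10}$$
where $J_d^0=L\big(Z+\operatorname{sgn}(X-d)\,\delta_d\big)-L(Z)$. By symmetry, $J_d^0$ has, given $X$, the law of $L(Z+\delta_d)-L(Z)$.

**Drift.** By (9), (10) and the continuity of $\lambda$ at $\mathcal D$,
$$M(\theta)=\mu|\theta|+Eh(\theta)+o(|\theta|).$$
Let $\Omega_\theta$ be the event that all the $\chi(X-d,\theta)$ vanish. It depends only on $X$, and its complement has probability $O(|\theta|)$. On $\Omega_\theta$ we have $h(\theta)=\ell(\theta)$ and $|u_\theta(X)|\le C|\theta|^\alpha$. So (2) gives
$$Eh(\theta)=a\,E\big[u_\theta(X)^2;\,\Omega_\theta\big]+o(|\theta|). \tag{11}$$
The first term is $o(|\theta|)$ if $\alpha>\frac12$, and is nonnegative if $a\ge0$. Since $\mu>0$, (3) follows.

**Rate.** By (9), $S_n$ is the total of $1+|\mathcal D|$ sums: the sum $\sum_ih_i(t/n)$, and one sum of steps for each $d$. We claim that each of these sums $U$ satisfies, for every $c'>0$,
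$$\sup_nE\sup_t\big(EU(t)-U(t)-c'|t|\big)<\infty. \tag{12}$$
This proves the rate, because (3) gives
$$c|\hat t\,|\le1+\sup_t\big(M_n(t)-S_n(t)-c|t|\big).$$

For the first sum, (12) is (6) with $\gamma=\frac12$ and $b=m=1$, since $E\sigma^2\le C\,EK^2$.

Now fix $d$ and consider one step $j(t)=J_d\,\chi(\tau,t)$. Its position $\tau=n(X-d)$ is independent of $K$ and has density at most $C/n$. Fix $0<\eta<\frac12$ and define a ramp $\tilde j$ as follows.

* If $|\tau|<K$, let $\tilde j=0$.
* If $|\tau|\ge K$, replace the jump of $j$ by linear interpolation over the interval of length $\eta|\tau|$ adjacent to $\tau$, on the side where $j$ is higher.

In both cases $\tilde j(0)=0$. In the second case $\tilde j\le j$, with equality unless $|\tau-t|\le\eta|\tau|$, which forces $|\tau-t|\le2\eta|t|$. Thus, with $\xi=|J_d|\mathbf 1\{|\tau|<K\}$,
$$-\xi\le j(t)-\tilde j(t)\le\xi+CK\,\mathbf 1\{|\tau-t|\le2\eta|t|\}.$$
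Let $G=\sum_i(\tilde j_i-E\tilde j_i)$. Using the upper bound in expectation and the lower bound pathwise, we obtain
$$EU(t)-U(t)\le|G(t)|+\sum_i(\xi_i+E\xi_i)+C\eta|t|,$$
with $C$ independent of $\eta$. Here $nE\xi\le C\,EK^2$. Choose $\eta$ with $C\eta\le c'/2$.

To control $G$, note that $[\tilde j]_{3/4}\le CK(\eta|\tau|)^{-3/4}\mathbf 1\{|\tau|\ge K\}$. Integrating over $\tau$ gives
$$nE[\tilde j]_{3/4}^2\le C\,E\Big(K^2\!\int_K^\infty\! x^{-3/2}dx\Big)\le C\,EK^2,$$
$$nE[\tilde j]_{3/4}^4\le C\,E\Big(K^4\!\int_K^\infty\! x^{-3}dx\Big)\le C\,EK^2 .$$
By independence, $E\sigma^4\le(nE[\tilde j]_{3/4}^2)^2+nE[\tilde j]_{3/4}^4\le C$. So (6), with $\gamma=\frac34$ and $b=m=1$, bounds $E\sup_t(|G(t)|-c'|t|/2)$. This proves (12).

**Limit.** Let $\alpha>\frac12$ and fix $T>0$. Put $\tau_{id}=n(X_i-d)$ and
$$W^{(n)}(t)=\sum_{i,d}J^0_{id}\,\chi(\tau_{id},t),\qquad\beta_n=\sup_{|t|\le T}|S_n(t)-W^{(n)}(t)|.$$
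Then $E\beta_n\to0$. Indeed, the centered part of $\sum_ih_i(t/n)$ contributes $O(n^{1/2-\alpha})$ by (5). Its mean contributes $o(1)$ by (11). Replacing $J$ by $J^0$ contributes $O(n^{-\alpha})$ by (10).

On $[-T,T]$, the process $W^{(n)}$ is a fixed function of the set of triples $(d,\tau_{id},Z_i)$ with $|\tau_{id}|\le T$. For large $n$, each observation gives at most one triple. So there are $\mathrm{Binomial}(n,|\nu_n|/n)$ triples, i.i.d. with law $\nu_n/|\nu_n|$. Here $\nu_n$ is the measure with density $\lambda(d+\tau/n)\phi(z)$ on $\mathcal D\times[-T,T]\times\mathbb R$, and $|\nu_n|$ is its mass.

The measures $\nu_n$ converge in total variation to the nonzero measure $\nu$ with density $\lambda(d)\phi(z)$. Hence the set of triples converges in total variation to a Poisson process of intensity $\nu$. Therefore $W^{(n)}\to W$ on $[-T,T]$ in total variation.

Let $\Lambda_n$ be the gap between the two smallest distinct values of $W^{(n)}$ on $[-T,T]$, with $\Lambda_n=\infty$ if there is only one value. It converges in law to the corresponding gap of $W$, which is positive. So $2\beta_n+e_n<\Lambda_n$ with probability tending to $1$. On that event, if $|\hat t\,|\le T$, then $\hat t$ is an exact minimizer of $W^{(n)}$ on $[-T,T]$.

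Let $\mathcal A_T$ be the set of minimizers of $W$ on $[-T,T]$. The rate gives $P(|\hat t\,|>T)\le C/T$. So for every half-line $F$,
$$\limsup_nP(\hat t\in F)\le P(\mathcal A_T\cap F\ne\emptyset)+C/T .$$
Since $\mu>0$, the strong law gives $W(t)\to\infty$ as $|t|\to\infty$. Thus, a.s., $\mathcal A_T$ is the set of global minimizers for all large $T$. Let $T\to\infty$, and take $F=(-\infty,x]$ and $F=(x,\infty)$. ∎

## 8. Comparison of the hypotheses with [1]

**Regularity.** In [1] it is assumed that $EL(Z)<\infty$. This implies $v<\infty$, because a nonnegative $L$ with Lipschitz derivative satisfies $(L')^2\le2[L']_1L$.

Theorem 4.11 of [1] assumes that $r^{2\alpha}\Delta(s/r,t/r)\to\Delta_0(s,t)$, with $\Delta_0\ne0$ off the diagonal. This gives our hypothesis with $\kappa=\Delta_0(0,1)$. By (8), $\Delta_0(s,t)=\kappa|s-t|^{2\alpha}$, so the two limit processes agree.

We do not need $\lambda$ to be Lipschitz in (A), or $L''$ to be a.e. continuous. The limit laws in (B) and (C) now also cover the absolute-value loss. A minimizer over $\mathbb R$ can be clipped to $\Theta$ without changing the criterion, and the two then agree with probability tending to $1$.

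**Sign conditions.** In (A), $a$ and $\kappa$ are the denominators of the variance formula in [1]. In the rate proofs, the sign conditions serve only to give (3), which is the drift condition required by [1, Lemma 4.4].

They cannot simply be omitted. For $L(z)=|z|$ and $\phi(z)=|z|\mathbf 1\{|z|\le1\}$ we have $a=0$, although $g(u)>0$ for $u\ne0$. For Lipschitz $f$ with $\kappa>0$, (4) then gives $S_n(t)=tD_n+o_P(1)$ locally uniformly, so $\sqrt n|\hat\theta_n|\to\infty$ in probability. Likewise, if $\mu\le0$, the set of minimizers of $W$ is empty or unbounded.

In the setting of [1], some $\lambda(d)$ is positive. Both sign conditions in (C) then hold whenever $g(u)>0$ for $u\ne0$. This is the property through which [1, Lemma A.1] verifies (1).

**Bounds in expectation.** Lemma 4.4 of [1] states the rate in the stronger form $E|r_n\hat\theta_n|=O(1)$. Our theorem gives this in (C), and in (B) for $\alpha\ge\frac12$, which includes (A). For $\alpha<\frac12$ it gives it when $E|L'(Z)|^{1/\alpha}<\infty$, hence for every Lipschitz loss.

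Without some extra moment condition, that stronger form is false for $\alpha<\frac12$. Take $L(z)=z^2$, let $\lambda$ be uniform on $[-3,3]$, and let $P(Z>z)\asymp z^{-q}$ with $2<q<1+1/(2\alpha)$. Let
$$f(x)=\mathbf 1_{[0,1]}(x)\sum_{k\ge1}2^{-k\alpha}\sin(2^k\pi x).$$
This function is $\alpha$-Hölder. Integrating $u_{2^{-k}}$ against $\sin(2^k\pi x)$ shows that $\Delta(0,2^{-k})\ge c\,2^{-2k\alpha}$, so (B) applies.

Fix a small $c_1>0$ and a large $C_1$. With probability at least $c\,n^{1-q}$, some $i$ satisfies
$$f(X_i-2)>c_1,\qquad Z_i>C_1n,\qquad \sum_{k\ne i}|Z_k|\le2nE|Z|.$$
On this event $\ell_i$ vanishes on $[-1,1]$, while $\ell_i(2)\le-2c_1C_1n+C$. The other terms total $O(n)$, uniformly in $\theta$ and $C_1$. So $|\hat\theta_n|>1$ there, and $E|r_n\hat\theta_n|\ge c\,n^{1/(2\alpha)+1-q}\to\infty$.

## References

1. E. Arias-Castro and L. Zheng, *Template matching and change point detection by M-estimation*, arXiv:2009.04072 (2020).
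2. A. W. van der Vaart, *Asymptotic Statistics*, Cambridge University Press, 1998.
3. J. Kim and D. Pollard, Cube root asymptotics, *Ann. Statist.* 18 (1990), 191–219.
4. D. Ferger, A continuous mapping theorem for the argmax-functional in the non-unique case, *Statist. Neerlandica* 58 (2004), 83–96.
5. H. L. Koul, L. Qian and D. Surgailis, Asymptotics of M-estimators in two-phase linear regression models, *Stochastic Process. Appl.* 103 (2003), 123–154.
6. G. Ciuperca, *The M-estimator in a multi-phase random nonlinear model*, arXiv:0706.0153 (2007).
7. E. Seijo and B. Sen, A continuous mapping theorem for the smallest argmax functional, *Electron. J. Statist.* 5 (2011), 421–439.
8. D. Ferger and N. Rosar, *Extended argmin-theorems for multiple nets of multivariate càdlàg stochastic processes*, arXiv:2512.06375 (2025).
9. I. A. Ibragimov and R. Z. Has'minskii, *Statistical Estimation: Asymptotic Theory*, Springer, 1981.
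10. S. Dachian, N. Kordzakhia, Yu. A. Kutoyants and A. Novikov, *Estimation of cusp location of stochastic processes: a survey*, arXiv:1711.03740 (2017).
11. A. Amiri and S. Dachian, *Extension of likelihood ratio analysis method to Skorokhod $M_1$ topology (with application to Poissonian smooth change-point model)*, arXiv:2609.15585 (2026).
12. T. Liang, A. Rakhlin and K. Sridharan, Learning with square loss: localization through offset Rademacher complexity, *Proc. COLT*, 2015.
13. L. P. R. Pimentel, On the location of the maximum of a continuous stochastic process, *J. Appl. Probab.* 51 (2014).
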